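\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Half-space theorems for ancient fractional flows]{Half-space theorems for ancient solutions of the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ancient solution of the fractional mean curvature flow which stays in a fixed half-space is a stationary hyperplane. We also prove that two nested ancient solutions which keep a positive distance are parallel stationary hyperplanes. As a consequence, every uniformly continuous ancient solution of the level set equation is stationary, one-dimensional and monotone. The results hold in every dimension, for every order $s\in(0,1)$ and for anisotropic kernels. They apply to viscosity solutions, with no assumption of convexity, graphicality, bounded curvature or area growth.

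The main tool is a weighted average inequality, which bounds the space-time volume between two flows by their distance at a single pair of points. We use it to slide one flow against the other in all directions at once.

\medskip
\noindent{\em Mathematics Subject Classification} (2020): 53E10; 35R11; 35B53; 35D40.

\smallskip
\noindent{\em Keywords:} fractional mean curvature flow; ancient solution; half-space theorem; weighted average inequality; sliding method.
\end{abstract}

\maketitle

\section{Introduction}

A basic rigidity property of minimal surfaces is the following result of Hoffman and Meeks \cite{HM}.

\medskip
\noindent\textbf{Half-space theorem.} A connected, properly immersed minimal surface contained in a half-space of $\R^3$ is a plane. Two disjoint connected, properly immersed minimal surfaces in $\R^3$ are parallel planes.
\medskip

The second statement is known as the strong half-space theorem. Both fail in $\R^n$ for $n\ge4$, where catenoids lie in slabs. For ancient solutions of the mean curvature flow, the parabolic counterpart of complete minimal surfaces, they fail in every dimension. The grim reaper lies in a slab, and so do the ancient pancakes \cite{Wang,BLT} and the translating $\Delta$-wings \cite{HIMW}. What survives is a theorem of Chini and M{\o}ller \cite{CM}: the closed convex hull of the region swept out by a properly immersed ancient flow is a hyperplane, a slab, a half-space or the whole space.

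Nonlocal minimal surfaces, introduced by Caffarelli, Roquejoffre and Savin \cite{CRS}, are more rigid. A minimizing set contained in a half-space is a half-space (see \cite{CFL}). Without minimality, Cozzi and Valdinoci \cite{CV} showed that only hyperplanes fit in a slab. Cozzi and Thompson \cite{CT} recently proved the half-space theorem for smooth nonlocal minimal surfaces in every dimension, together with a version under weaker regularity assumptions.

This paper concerns the corresponding evolution. Let $n\ge2$, $s\in(0,1)$, and
\[
K(z)=k(z/|z|)\,|z|^{-n-s},
\]
where $k$ is a positive, even, Lipschitz function on the unit sphere. The standard case is $k\equiv1$. Sets $E_t\subset\R^n$ move by \emph{fractional mean curvature} if the outer normal velocity at $x\in\partial E_t$ is
\begin{equation}\label{flow}
V=-H,\qquad H=\mathrm{P.V.}\int_{\R^n}\big(1-2\chi_{E_t}(x+z)\big)K(z)\,dz .
\end{equation}
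This flow arises in dislocation dynamics and as a limit of threshold schemes \cite{Im,CS}. Its viscosity theory is developed in \cite{Im,CMP}. We ask the following.

\medskip
\noindent\textbf{Half-space problem for ancient flows.} Must an ancient solution of \eqref{flow} that stays in a half-space be a stationary hyperplane? Can two nested ancient solutions keep a positive distance without being flat?
\medskip

As far as we know, neither question has been answered, even for smooth curves in the plane. Cesaroni and Novaga \cite{CN} used a Liouville theorem for ancient solutions to show that self-shrinking Lipschitz graphs are flat. For such graphs the equation is uniformly parabolic, which is not so for general sets. Moreover, as noted in \cite{CN}, no analogue of Huisken's monotonicity formula is available.

We work with weak solutions. For a measurable set $A$, a point $x$ and a unit vector $\nu$, put
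\[
I^+(A;x,\nu)=\int_{\{z\cdot\nu>0\}}\chi_A(x+z)K(z)\,dz,\quad
I^-(A;x,\nu)=\int_{\{z\cdot\nu<0\}}\big(1-\chi_A(x+z)\big)K(z)\,dz .
\]
When $I^+$ is finite, let $H(A;x,\nu)=2(I^--I^+)\in(-\infty,+\infty]$. Since $K$ is even, this is the quantity in \eqref{flow} at a smooth boundary point with outer normal $\nu$.

Let $J$ be an open interval. A relatively closed set $E\subset\R^n\times J$, with time slices $E_t$, is a \emph{subsolution} if the following holds. Whenever $\psi$ is smooth near $(x,t)\in E$ and $\psi|_E$ has a local maximum there,
\begin{equation}\label{sub}
\partial_t\psi\ge|\nabla\psi|\,H\big(E_t;x,\nabla\psi/|\nabla\psi|\big)\quad\text{at }(x,t).
\end{equation}
The right side is read as $0$ if $\nabla\psi=0$. Otherwise $I^+$ is finite, by \eqref{thin} below. A \emph{flow} is a pair $(E,G)$ of subsolutions, the two phases, such that
\[
E\cup G=\R^n\times J\quad\text{and}\quad \Sigma:=E\cap G\ \text{ is nonempty and Lebesgue null in }\R^{n+1}.
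\]
Subsolutions and flows are \emph{ancient} if $J=(-\infty,T)$ with $T\le\infty$.

Every smooth, properly embedded solution of \eqref{flow} is a flow, whose phases are the closures of its two sides. Condition \eqref{sub} is the viscosity formulation of \cite{Im}, written for characteristic functions. Accordingly, we call a continuous function $u$ a \emph{solution of the level set equation} if all the sets $\{u\ge c\}$ and $\{u\le c\}$ are subsolutions.

Our main results answer both questions.

\begin{theorem}\label{main1}
Let $(E,G)$ be an ancient flow. Suppose that all the interfaces $\Sigma_t$ lie in one closed half-space of $\R^n$. Then there are a unit vector $e$ and $a\in\R$ such that
\[
E_t=\{x\cdot e\ge a\},\qquad G_t=\{x\cdot e\le a\}\qquad\text{for all }t\in J .
\]
\end{theorem}

For two subsets of $\R^n\times J$ we write
\[
\sep(E,G):=\inf_{t\in J}\dist(E_t,G_t).
\]

\begin{theorem}\label{main2}
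Let $(E,G)$ and $(E',G')$ be ancient flows on the same interval, with $\sep(E,G')>0$. Then $\Sigma_t$ and $\Sigma'_t$ are parallel hyperplanes that do not depend on $t$.
\end{theorem}

For smooth flows, the hypothesis of Theorem \ref{main2} says that $E_t\subset E_t'$ and that the two boundaries stay a fixed distance apart. Applied to flows that do not move, Theorem \ref{main1} gives the half-space theorem of \cite{CT} for smooth surfaces and extends it to anisotropic kernels.

\begin{remark}
The following examples explain the hypotheses.

(i) The subsolutions $\{x_n\ge0\}\times J$ and $\{x_n\le1\}\times J$ cover space-time. So $\Sigma$ must be assumed null.

(ii) The set $\{\sin x_n\ge0\}$ is a stationary solution, by symmetry. Its boundary is at positive distance from that of $\{\cos x_n\ge0\}$. So the flows in Theorem \ref{main2} must be nested.

(iii) For $k\equiv1$, two concentric shrinking spheres are nested and disjoint, at a distance comparable to $|t|^{-s/(1+s)}$ as $t\to-\infty$. So the lower bound on the distance must be uniform in time.
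\end{remark}

The first consequence rules out nonlocal grim reapers, pancakes and $\Delta$-wings.

\begin{corollary}\label{cor1}
Let $(E,G)$ be an ancient flow.
\begin{itemize}
\item[(i)] The convex hull of $\bigcup_t\Sigma_t$ is a hyperplane or $\R^n$.
\item[(ii)] If $\Sigma_t=\Sigma_0+tv$ and $\Sigma_0\subset\{x\cdot e\ge a\}$ for a unit vector $e$ with $v\cdot e\le0$, then $\Sigma_0$ is a hyperplane. In particular, a translator in a slab is a hyperplane.
\item[(iii)] Let $E=\{x_n\le f(x',t)\}$ and $G=\{x_n\ge f(x',t)\}$ with $f$ continuous. Suppose that $f$ is bounded on one side by an affine function of $x'$, or that $|f(x',t)-f(y',t)|\le L(1+|x'-y'|)$ for some constant $L$. Then $f$ is affine and independent of $t$.
\end{itemize}
\end{corollary}

The second gives one-dimensional symmetry without prescribing limits at infinity.

\begin{corollary}\label{cor2}
Let $u$ be an ancient solution of the level set equation which is uniformly continuous in $x$, uniformly in $t$. Then $u(x,t)=u_0(x\cdot e)$ for a unit vector $e$ and a nondecreasing function $u_0$.
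\end{corollary}

All these results rest on one estimate, which does not require the flows to be ancient.

\begin{theorem}\label{average}
Let $E,G$ be subsolutions with $\sep(E,G)>0$, and let $D_t=\R^n\setminus(E_t\cup G_t)$. If $x_0\in E_{t_0}$ and $y_0\in G_{t_0}$, then for every $R>0$ with $t_0-R^{1+s}\in J$,
\begin{equation}\label{WAI}
\int_{t_0-R^{1+s}}^{t_0}\int_{D_t}\frac{dy\,dt}{(R^2+|y-x_0|^2)^{\frac{n+s}2}}\le C\,|x_0-y_0| .
\end{equation}
The constant $C$ depends only on $n$, $s$ and $k$.
\end{theorem}

\begin{remark}
If $D_t$ is a fixed slab and $R$ is large, the left side of \eqref{WAI} is comparable to its width. Thus \eqref{WAI} is a weak Harnack inequality for the width of the gap. For linear equations on minimizing nonlocal minimal surfaces, a weak Harnack inequality was proved by Cabr\'e and Cozzi \cite{CC}. Dipierro, Savin and Valdinoci \cite{DSV} used it to compare two minimizers.

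Our proof compares the distance with a variable radius, in the spirit of Caffarelli \cite{Ca}. The amplitude of the radius solves an ordinary differential equation driven by the measure of a set, a device due to Silvestre \cite{Si}. A variable radius creates an error proportional to the curvature, on which we have no bound. We remove this error by deforming the two sides of the tangent plane differently, contracting one and dilating the other. This is Lemma \ref{twopoint}.
\end{remark}

We combine \eqref{WAI} with a form of the sliding method of Berestycki and Nirenberg \cite{BN}. For semilinear nonlocal evolution equations, a weighted average inequality at a maximum point was paired with sliding by Chen and Ma \cite{ChenMa}. In our problem no direction of sliding is given, so we use all translations of $E$. The mean width of the gap turns out to be an affine function of the translation, and its gradient selects the direction.

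\begin{theorem}\label{separation}
Let $E,G$ be nonempty ancient subsolutions with $\sep(E,G)>0$. Then there are a unit vector $e$ and numbers $a<b$ such that
\[
E_t\subset\{x\cdot e\le a\},\qquad G_t\subset\{x\cdot e\ge b\}\qquad\text{for all }t\in J.
\]
\end{theorem}

Section \ref{s2} contains comparison with balls and two volume estimates. Theorem \ref{average} is proved in Section \ref{s3} and Theorem \ref{separation} in Section \ref{s4}. Section \ref{s5} proves the half-space theorems and their corollaries.

\section{Preliminaries}\label{s2}

The letters $c,C$ denote positive constants that depend only on $n,s,k$. The class of subsolutions is invariant under translations and under the scaling $(x,t)\mapsto(Rx,R^{1+s}t)$. It contains the stationary closed half-spaces. We write
\[
Q_R(x,t)=B_R(x)\times(t-R^{1+s},t),\qquad Q_R=Q_R(0,0).
\]

The kernel is comparable to $|z|^{-n-s}$ and satisfies
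\begin{equation}\label{lip}
|K(z')-K(z)|\le C|z'-z|\,|z|^{-n-s-1}\quad\text{if }|z'-z|\le|z|/2 .
\end{equation}
Since $0<s<1$, polar coordinates give, for every unit vector $\nu$ and every $\kappa>0$,
\begin{equation}\label{thin}
\int_{\{|z\cdot\nu|\le\kappa|z|\min(|z|,1)\}}K(z)\,dz\le C\kappa .
\end{equation}
By \eqref{thin} and scaling,
\begin{equation}\label{extball}
A\cap B_r(x+r\nu)=\emptyset\quad\Longrightarrow\quad I^+(A;x,\nu)\le Cr^{-s}.
\end{equation}
The weight $w(x)=(1+|x|^2)^{-\frac{n+s}2}$ is integrable, and
\begin{equation}\label{weight}
|\nabla w|+|D^2w|\le Cw,\qquad w\le CK,\qquad w(y-x)\ge c\,w(x)w(y).
\end{equation}

If $G$ is closed and $f\ge0$ is integrable, then $t\mapsto\int_{G_t}f$ is upper semicontinuous by Fatou's lemma. On a compact interval it therefore has smooth majorants whose integrals are arbitrarily close to its own. Likewise $t\mapsto\int_{\R^n\setminus G_t}f$ has smooth nonnegative minorants whose integrals are arbitrarily close to its own.

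We first show that a subsolution cannot enter a ball quickly.

\begin{lemma}\label{balls}
There is $C_*>0$ such that every subsolution $G$ satisfies
\begin{equation}\label{speed}
\dist(z,G_{t_1})^{1+s}\le\dist(z,G_t)^{1+s}+C_*(t-t_1)\qquad\text{for }z\in\R^n,\ t_1\le t.
\end{equation}
In particular, if $G_t\neq\emptyset$ then $G_{t_1}\ne\emptyset$. If $G_{t_1}$ lies in a closed half-space, then $G_t$ lies in the same half-space.
\end{lemma}

\begin{proof}
Let $G_{t_1}\cap B_\rho(z)=\emptyset$ and define $r$ by $r(t)^{1+s}=\rho^{1+s}-C_*(t-t_1)$. Take $t_2\in J$ with $t_2>t_1$ and $r(t_2)>0$. Suppose that $G_t$ meets $B_{r(t)}(z)$ for some $t\in(t_1,t_2)$. For small $\eps>0$, the function
\[
\psi=r(t)^2-|x-z|^2-\frac{\eps}{t_2-t}
\]
then has a positive maximum on $G\cap\{t_1\le t<t_2\}$, at a point $(x,t)$ with $t>t_1$. There $|x-z|=\dist(z,G_t)<r(t)$. By \eqref{sub} and \eqref{extball},
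\[
-\frac{2C_*}{1+s}\,r^{1-s}>\partial_t\psi\ge-C|x-z|^{1-s}\ge-Cr^{1-s},
\]
and this holds also when $x=z$. It is false for large $C_*$, which proves \eqref{speed}.

Suppose that $G_{t_1}\subset\{x\cdot e\le a\}$ with $|e|=1$, and that $x\in G_t$ has $x\cdot e-a=\eta>0$. Taking $z=x+Le$ gives $(L+\eta)^{1+s}\le L^{1+s}+C_*(t-t_1)$, which fails for large $L$.
\end{proof}

Fix $\theta\in(0,1)$ with $2C_*\theta\le1-2^{-1-s}$. By \eqref{speed},
\begin{equation}\label{persist}
G_{t_1}\cap B_\rho(z)=\emptyset\quad\Longrightarrow\quad G_t\cap B_{\rho/2}(z)=\emptyset\ \text{ for }t_1\le t\le t_1+2\theta\rho^{1+s}.
\end{equation}
If $G$ has small measure nearby, the empty ball grows.

\begin{lemma}\label{expand}
There is $\eps_0>0$ with the following property. Let $G$ be a subsolution with $G_{t_1}\cap B_\rho(z)=\emptyset$ and $t_1+2\theta\rho^{1+s}\in J$. If
\[
\int_{t_1}^{t_1+2\theta\rho^{1+s}}|G_t\cap B_{5\rho}(z)|\,dt\le\eps_0\rho^{n+1+s},
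\]
then $G_t\cap B_{2\rho}(z)=\emptyset$ at the time $t=t_1+\theta\rho^{1+s}$.
\end{lemma}

\begin{proof}
Assume $\rho=1$, $z=0$ and $t_1=0$. Let $g$ be a smooth majorant of $|G_t\cap B_5|$ on $[0,2\theta]$ with $\int g\le2\eps_0$.

Suppose that $x\in G_t$ and $|x|=\dist(0,G_t)\in[\frac12,4]$, and put $\nu=-x/|x|$. Then $I^+\le C$ by \eqref{extball}. Restricting the integral $I^-$ to $B_1\setminus B_\eta$ gives
\[
I^-(G_t;x,\nu)\ge c(\eta^{-s}-1)-C\eta^{-n-s}g(t).
\]
Fixing $\eta$ small, we obtain a constant $\Lambda$ such that
\[
H(G_t;x,\nu)\ge\frac3{2\theta}-\Lambda g(t).
\]

Set $\eps_0=1/(4\Lambda)$ and $r(t)=1+\frac{3t}{2\theta}-\Lambda\int_0^tg$. Then $r\le4$ and $r(\theta)\ge2$. If $G_\theta$ meets $B_2$, then for small $\eps>0$ the function
\[
\psi=r(t)-|x|-\frac\eps{2\theta-t}
\]
has a positive maximum on $G\cap\{0\le t<2\theta\}$. At a maximum point $t>0$, and $\frac12\le|x|=\dist(0,G_t)<4$ by \eqref{persist}. Now \eqref{sub} gives $r'(t)>\partial_t\psi\ge H\ge r'(t)$, which is absurd.
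\end{proof}

Iterating Lemma \ref{expand} gives two lower bounds on volume. For stationary sets, density estimates of the first kind can be found in \cite{CT,KT}.

\begin{lemma}\label{density}
Let $t_0$ and $t_0-R^{1+s}$ belong to $J$.
\begin{itemize}
\item[(i)] If $G$ is a subsolution and $x_0\in G_{t_0}$, then $|G\cap Q_R(x_0,t_0)|\ge cR^{n+1+s}$.
\item[(ii)] Let $E,G$ be subsolutions with $\delta=\sep(E,G)>0$, and let $D$ be the complement of $E\cup G$. If $x_0\in E_{t_0}$, $y_0\in G_{t_0}$ and $R>40|x_0-y_0|$, then
\[
|D\cap Q_R(x_0,t_0)|\ge c\,\delta R^{n+s}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assume $R=1$ and $(x_0,t_0)=(0,0)$. In case (i) put $N=G\cap Q_1$ and $\delta=1$. In case (ii) put $N=D\cap Q_1$ and note that $\delta<1$. We assume that $|N|/\delta$ is smaller than a suitable constant and derive a contradiction.

Let $\rho_*=1/10$, $\tau=\theta\rho_*^{1+s}$ and $W=B_{1/40}\times(-2\tau,-\frac32\tau)$. The maximal function
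\[
\mathcal M(z,t)=\sup_{\rho>0}\rho^{-n-1-s}\big|N\cap\big(B_\rho(z)\times(t-\rho^{1+s},t+\rho^{1+s})\big)\big|
\]
satisfies the weak type estimate $|\{\mathcal M>\lambda\}|\le C|N|/\lambda$; see \cite[Chapter I]{St}. Hence there is $(z,\sigma_0)\in W\setminus N$ with $\mathcal M(z,\sigma_0)\le C|N|$. In case (i) this point is not in $G$. In case (ii) it lies outside at least one of $E,G$. Both $E_0$ and $G_0$ meet $B_{1/40}$, so by symmetry we may assume that it is not in $G$.

We claim that for $\rho\le\rho_*$, $t\in(-1,0)$ and $B=B_{5\rho}(z)$,
\begin{equation}\label{iso}
G_t\cap B_{\rho/2}(z)=\emptyset\quad\Longrightarrow\quad|G_t\cap B|\le C\delta^{-1}|N_t\cap B| .
\end{equation}
In case (i) this is trivial. In case (ii) let $u=\min\{\dist(\cdot,G_t)/\delta,1\}$. Then $u=0$ on $G_t$, $u=1$ on $E_t$, and $|\nabla u|\le\delta^{-1}\chi_{D_t}$ almost everywhere. The Poincar\'e inequality gives
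\[
|G_t\cap B|\,|E_t\cap B|\le\int_B\int_B|u(x)-u(y)|\,dx\,dy\le C\rho^{n+1}\delta^{-1}|D_t\cap B| .
\]
Since $B_{\rho/2}(z)\subset E_t\cup D_t$, either $|E_t\cap B|\ge c\rho^n$ or $|D_t\cap B|\ge c\rho^n$. Each alternative gives \eqref{iso}.

Choose an integer $l$ so large that $G_{\sigma_0}\cap B_{\rho_0}(z)=\emptyset$ for $\rho_0=2^{-l}\rho_*$. Put $\rho_j=2^j\rho_0$ and $\sigma_{j+1}=\sigma_j+\theta\rho_j^{1+s}$. Then $\sigma_j-\sigma_0\le\theta\rho_j^{1+s}$, so that
\[
\sigma_j+2\theta\rho_j^{1+s}\le\sigma_0+3\theta\rho_j^{1+s}<0\qquad\text{for }j<l .
\]
Suppose that $G_{\sigma_j}\cap B_{\rho_j}(z)=\emptyset$ for some $j<l$. By \eqref{persist}, \eqref{iso} and the bound on $\mathcal M(z,\sigma_0)$,
\[
\int_{\sigma_j}^{\sigma_j+2\theta\rho_j^{1+s}}|G_t\cap B_{5\rho_j}(z)|\,dt\le C\delta^{-1}|N|\,\rho_j^{n+1+s}\le\eps_0\rho_j^{n+1+s}.
\]
Lemma \ref{expand} gives $G_{\sigma_{j+1}}\cap B_{\rho_{j+1}}(z)=\emptyset$. By induction, $G_{\sigma_l}\cap B_{\rho_*}(z)=\emptyset$. Since $-2\tau<\sigma_l<0$, \eqref{persist} shows that $G_0$ misses $B_{1/20}(z)\supset B_{1/40}$. This is a contradiction.
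\end{proof}

\section{Weighted average inequality for two flows}\label{s3}

We begin with an estimate at a fixed time. At a pair of points that minimizes a weighted distance between two sets, the sum of the curvatures controls the volume between the sets.

\begin{lemma}\label{twopoint}
There are $d_*,c_1,C_1>0$ with the following property. Let $A,B\subset\R^n$ be closed, and let $\varphi$ be a positive multiple of $w$. Suppose that
\begin{equation}\label{apart}
|x-y|\ge\varphi(x)\qquad\text{for all }x\in A,\ y\in B,
\end{equation}
with equality at $(\bar x,\bar y)\in A\times B$, and that $d:=\varphi(\bar x)\le d_*$. Put
\[
e=\frac{\bar y-\bar x}{d},\qquad p=e+\nabla\varphi(\bar x),\qquad\nu=\frac p{|p|}.
\]
Then
\begin{equation}\label{twopt}
|p|\,H(A;\bar x,\nu)+H(B;\bar y,-e)\ge c_1w(\bar x)\int_{\R^n\setminus(A\cup B)}w\;-\;C_1d .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{apart}, $A$ and $B$ are touched from outside at $\bar x$ and $\bar y$ by smooth hypersurfaces with normals $\nu$ and $-e$. So both integrals $I^+$ are finite. We may assume that both integrals $I^-$ are finite too, since otherwise the left side of \eqref{twopt} is $+\infty$. The constant $d_*$ is chosen last.

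\smallskip
\noindent\textbf{Step 1.} \emph{Two similarities.}
By \eqref{weight}, $|\nabla\varphi|+|D^2\varphi|\le Cd$ in $B_1(\bar x)$. Hence $\big||p|-1\big|\le Cd$, and there is a rotation $U$ with $U\nu=e$ and $|U-I|\le Cd$. Put
\[
\Pi_\pm=\{\pm z\cdot\nu>0\},\qquad L_\pm=(1\mp b)U,\qquad b=C_2d .
\]
We have $K(L_\pm z)\det L_\pm=(1\mp b)^{-s}K(Uz)$, and $|K(Uz)/K(z)-1|\le Cd$ by \eqref{lip}. We fix $C_2$ so large that, for small $d$, we have $b\ge\big||p|-1\big|$ and
\begin{equation}\label{gain}
K(L_+z)\det L_+\ \ge\ |p|K(z)\ \ge\ K(L_-z)\det L_- .
\end{equation}
Let $v_\pm(z)=L_\pm z-z$, so that $|v_\pm(z)|\le Cd|z|$. Since $e\cdot Uz=\nu\cdot z$ and $e=|p|\nu-\nabla\varphi(\bar x)$,
\begin{equation}\label{first}
e\cdot v_\pm(z)=\nabla\varphi(\bar x)\cdot z+(1\mp b-|p|)\,\nu\cdot z\le\nabla\varphi(\bar x)\cdot z\qquad\text{for }z\in\Pi_\pm .
\end{equation}
Thus the same choice of signs gives both \eqref{gain} and \eqref{first}.

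\smallskip
\noindent\textbf{Step 2.} \emph{Deformations that keep $A$ away from $B$.}
Let $C_3\ge1$, $r_0=(2C_3)^{-1/2}$ and $a(z)=d(1-C_3|z|^2)$. Then $a\ge d/2$ in $B_{r_0}$. We apply the inequality $|\xi|\le(a^2+|\xi|^2)/(2a)$ and then \eqref{first}. For $z\in\Pi_\pm\cap B_{r_0}$ this gives
\[
|ae+v_\pm|\le a+e\cdot v_\pm+\frac{|v_\pm|^2}{2a}\le d+\nabla\varphi(\bar x)\cdot z+(C-C_3)d|z|^2,
\]
where $C$ does not depend on $C_3$. By Taylor's formula we can fix $C_3$ so that the right side is strictly less than $\varphi(\bar x+z)$.

Take $\eta\in C_c^\infty(B_{r_0})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{r_0/2}$, and define
\[
T_\pm z=z+\eta(z)\big(a(z)e+v_\pm(z)\big).
\]
These maps equal the identity outside $B_1$ and are $Cd$-close to it in $C^1$. So they are diffeomorphisms of $\R^n$. On $\Pi_\pm$ we have $|T_\pm z-z|<\varphi(\bar x+z)$. By \eqref{apart}, the function
\[
\gamma(z)=1-\chi_A(\bar x+z)-\chi_B(\bar x+T_\pm z),\qquad z\in\Pi_\pm,
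\]
is therefore nonnegative.

\smallskip
\noindent\textbf{Step 3.} \emph{Comparison of the curvatures.}
Let $S_\pm z=T_\pm z-de$, so that $\bar x+T_\pm z=\bar y+S_\pm z$. In $B_{r_0/2}$ we have $S_\pm z=L_\pm z-C_3d|z|^2e$. Hence, for all $z$,
\[
|S_\pm z-L_\pm z|\le Cd|z|\min(|z|,1),\qquad|DS_\pm(z)-L_\pm|\le Cd\min(|z|,1).
\]
This has two consequences. First, by \eqref{lip},
\[
\int_{\R^n}\big|K(S_\pm z)\det DS_\pm(z)-K(L_\pm z)\det L_\pm\big|\,dz\le Cd .
\]
Second, since $L_\pm\Pi_\pm=\{\pm\zeta\cdot e>0\}$, the symmetric difference of this half-space and $S_\pm\Pi_\pm$ lies in $\{|\zeta\cdot e|\le Cd|\zeta|\min(|\zeta|,1)\}$. By \eqref{thin}, the integral of $K$ over that set is at most $Cd$.

We substitute $\zeta=S_\pm z$ in the integrals that define $H(B;\bar y,-e)$ and use \eqref{gain}. This gives
\begin{align*}
I^-(B;\bar y,-e)&\ge|p|\int_{\Pi_+}\big(1-\chi_B(\bar x+T_+z)\big)K\,dz-Cd\\
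&=|p|\,I^+(A;\bar x,\nu)+|p|\int_{\Pi_+}\gamma K-Cd,\\
I^+(B;\bar y,-e)&\le|p|\int_{\Pi_-}\chi_B(\bar x+T_-z)K\,dz+Cd\\
&=|p|\,I^-(A;\bar x,\nu)-|p|\int_{\Pi_-}\gamma K+Cd .
\end{align*}
Subtracting, and using $\gamma\ge0$ and \eqref{weight}, we find
\[
|p|\,H(A;\bar x,\nu)+H(B;\bar y,-e)\ge2|p|\int\gamma K-Cd\ge c\int\gamma w-Cd .
\]

Finally, $T_\pm$ is $Cd$-close to the identity in $C^1$ and equals it outside $B_1$. A change of variables therefore gives
\[
\int_{\Pi_\pm}\chi_B(\bar x+T_\pm z)w(z)\,dz\le\int_{\Pi_\pm}\chi_B(\bar x+z)w(z)\,dz+Cd .
\]
Since $A$ and $B$ are disjoint, it follows that $\int\gamma w\ge\int_{\R^n\setminus(A\cup B)}w(y-\bar x)\,dy-Cd$. The last inequality in \eqref{weight} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
By scaling and translation, assume $R=1$ and $(x_0,t_0)=(0,0)$. Put $\delta=\sep(E,G)$ and $g(t)=\int_{D_t}w$. Fix $t_1\in J$ with $t_1>0$, and let $g_1$ be any smooth function on $[-1,t_1]$ with $0\le g_1\le g$. Set $c_0=\min\{c_1,d_*/\|w\|_{L^1}\}$ and $C_0=C_1+1$. Let $m_1$ solve
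\[
m_1'=c_0g_1-C_0m_1,\qquad m_1(-1)=0 .
\]
Multiply $m_1$ by a smooth nonincreasing function that equals $1$ on $[-1,0]$ and vanishes at $t_1$. The product $m$ satisfies
\begin{equation}\label{ode}
0\le m\le d_*,\qquad m(-1)=m(t_1)=0,\qquad m'\le c_1g-(C_1+1)m .
\end{equation}
We claim that
\begin{equation}\label{claim}
|x-y|\ge m(t)w(x)\qquad\text{for }t\in[-1,t_1],\ x\in E_t,\ y\in G_t .
\end{equation}
This implies $|x_0-y_0|\ge m(0)\ge c_0e^{-C_0}\int_{-1}^0g_1$. Taking the supremum over $g_1$ then gives \eqref{WAI}.

Suppose that \eqref{claim} fails. By \eqref{speed} there is $\tau_0>0$ such that $[-1-\tau_0,t_1+\tau_0]\subset J$ and $\dist(E_t,G_\tau)\ge\delta/2$ whenever $|t-\tau|\le\tau_0$. Consider
\[
\Phi_\eps(x,t,y,\tau)=\frac{m(t)w(x)}{|x-y|}-\frac{(t-\tau)^2}{\eps}
\]
for $(x,t)\in E$ and $(y,\tau)\in G$ with $t\in[-1,t_1]$ and $|t-\tau|\le\tau_0$. Its supremum exceeds $1$. The set $\{\Phi_\eps\ge1\}$ is compact, because $w$ vanishes at infinity and $|x-y|\ge\delta/2$. So there is a maximum point $(x_\eps,t_\eps,y_\eps,\tau_\eps)$. It satisfies $m(t_\eps)\ge\delta/2$ and $(t_\eps-\tau_\eps)^2\le2\eps d_*/\delta$. For small $\eps$, the constraints on $t$ and $\tau$ are therefore inactive.

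Put
\[
d=|x_\eps-y_\eps|,\qquad\lambda=\frac{m(t_\eps)w(x_\eps)}d>1,\qquad\varphi=\frac{m(t_\eps)}\lambda\,w .
\]
By maximality, Lemma \ref{twopoint} applies to $A=E_{t_\eps}$ and $B=G_{\tau_\eps}$ at $(x_\eps,y_\eps)$. In its notation,
\[
\nabla_x\Phi_\eps=\frac\lambda d\,p,\qquad\nabla_y\Phi_\eps=-\frac\lambda d\,e,\qquad(\partial_t+\partial_\tau)\Phi_\eps=\frac{m'(t_\eps)w(x_\eps)}d .
\]
We apply \eqref{sub} to $E$ in the variables $(x,t)$ and to $G$ in the variables $(y,\tau)$, and add. By \eqref{twopt},
\[
m'(t_\eps)w(x_\eps)\ge\lambda c_1w(x_\eps)\int_{\R^n\setminus(E_{t_\eps}\cup G_{\tau_\eps})}w-C_1\lambda d .
\]
Since $\lambda>1$ and $\lambda d=m(t_\eps)w(x_\eps)$, this yields
\[
m'(t_\eps)\ge c_1\int_{\R^n\setminus(E_{t_\eps}\cup G_{\tau_\eps})}w-C_1m(t_\eps).
\]
Along a sequence $\eps\to0$, both $t_\eps$ and $\tau_\eps$ converge to some $\bar t$ with $m(\bar t)>0$. As $E$ and $G$ are closed, Fatou's lemma gives $m'(\bar t)\ge c_1g(\bar t)-C_1m(\bar t)$. This contradicts \eqref{ode}.
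\end{proof}

For ancient subsolutions we can let $R\to\infty$. When $0\in J$ and $f$ is bounded and measurable, write
\[
\A_R[f]=R^{-n-s}\int_{-R^{1+s}}^0\int_{\R^n}f(y,t)\,w(y/R)\,dy\,dt .
\]

\begin{corollary}\label{mean}
Let $E,G$ be ancient subsolutions with $0\in J$ and $\sep(E,G)>0$. Then
\[
\limsup_{R\to\infty}\A_R[1-\chi_E-\chi_G]\le C\sep(E,G).
\]
\end{corollary}

\begin{proof}
Fix $t_0\in J$, $x_0\in E_{t_0}$ and $y_0\in G_{t_0}$. The ratio of the weights in $\A_R$ and in \eqref{WAI} tends to $1$ uniformly as $R\to\infty$. The two time intervals differ by a set of length at most $2|t_0|$, which contributes $O(R^{-s})$. So the upper limit is at most $C|x_0-y_0|$. Now take the infimum over $t_0,x_0,y_0$.
\end{proof}

\section{Separation of ancient subsolutions by sliding}\label{s4}

We now translate $E$ and follow the mean width of the gap. Lemma \ref{density} shows that it is positive at the start. Corollary \ref{mean} shows that the two sets cannot come into contact, even at infinity, before it has dropped to zero.

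\begin{proof}[Proof of Theorem \ref{separation}]
By Lemma \ref{balls} and a translation in time, we may assume that $0\in J$ and that $E_t$ and $G_t$ are nonempty for $t\le0$. Let $Z$ be the closure of
\[
\{y-x:\ x\in E_t,\ y\in G_t,\ t\in J\}.
\]
Then $Z\neq\emptyset$ and $0\notin Z$. For $h\in\R^n$, the spatial translate $E+h$ is a subsolution, and $\sep(E+h,G)=\dist(h,Z)$. Define, for every $h\in\R^n$,
\[
\mu_R(h)=\A_R[1-\chi_{E+h}-\chi_G].
\]
Since $\nabla w$ and $D^2w$ are integrable,
\begin{align*}
\mu_R(h)-\mu_R(0)&=-R^{-n-s}\int_{-R^{1+s}}^0\int_{E_t}\Big[w\Big(\frac{y+h}R\Big)-w\Big(\frac yR\Big)\Big]dy\,dt\\
&=-v_R\cdot h+O(|h|^2/R),
\end{align*}
where $v_R$ does not depend on $h$ and $|v_R|\le C$. By Lemma \ref{density}(ii) and Corollary \ref{mean}, $\mu_R(0)$ lies between two positive numbers for all large $R$. Hence, along a sequence $R\to\infty$,
\[
\mu_R(h)\to\ell(h)=\ell_0-v\cdot h\quad\text{for all }h\in\R^n,\qquad\text{where }\ell_0>0 .
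\]
Corollary \ref{mean}, applied to $E+h$ and $G$, gives
\begin{equation}\label{ell}
\ell(h)\le C\dist(h,Z)\qquad\text{for }h\notin Z .
\end{equation}

Let $h\in Z$. Slide from $0$ towards $h$, and let $h^*$ be the first point of the segment that belongs to $Z$. By \eqref{ell} and continuity, $\ell(h^*)\le0$. Since $\ell$ is affine and $\ell(0)>0$, also $\ell(h)\le0$. Thus $v\ne0$, and
\[
(y-x)\cdot v\ge\ell_0\qquad\text{for all }x\in E_t,\ y\in G_t .
\]
So $\alpha(t)=\sup_{x\in E_t}x\cdot v$ and $\beta(t)=\inf_{y\in G_t}y\cdot v$ are finite for $t\le0$, and $\alpha+\ell_0\le\beta$ there. By Lemma \ref{balls}, $\alpha$ is nonincreasing and $\beta$ is nondecreasing on $J$. They therefore have finite limits at $-\infty$, with $\alpha(-\infty)+\ell_0\le\beta(-\infty)$. The theorem holds with $e=v/|v|$, $a=\alpha(-\infty)/|v|$ and $b=\beta(-\infty)/|v|$.
\end{proof}

\section{The proof of the half-space theorems}\label{s5}

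Suppose that $E$ lies in $\{x_n\ge0\}$. Corollary \ref{mean} bounds the mean thickness of
\[
G^+:=G\cap\{x_n>0\}.
\]
This alone does not prevent $G$ from reaching large heights through thin fingers or small components. We first show that the height of $G$ grows sublinearly, and then that it is bounded. Once the interface is confined to a slab, we apply Corollary \ref{mean} from both sides. The passage from sublinear to bounded height uses the next lemma.

\begin{lemma}\label{height}
There is $r_*>0$ with the following property. Let $G$ be an ancient subsolution with $0\in J$, and suppose that $G\cap Q_2\subset\{x_n\le M\}$ with $0<M\le r_*$. Then
\[
G\cap Q_1\subset\big\{x_n\le M/4+C\A_2[\chi_{G^+}]\big\}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\beta(x,t)$ with bounded derivatives and $\frac14\le\beta\le1$. We require that $\beta=\frac14$ in $Q_1$, and that $\beta=1$ if $|x|\ge\frac32$ or $t\le-\frac32$. Given $\eps>0$, choose a smooth $g$ on $[-\frac32,0]$ with
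\[
g(t)\ge\int_{G_t^+}w,\qquad\int_{-3/2}^0g\le C\A_2[\chi_{G^+}]+\eps .
\]
We show that, for a suitable constant $\Lambda$,
\[
\psi:=x_n-M\beta(x,t)-\Lambda\int_{-3/2}^tg+\frac\eps t\le0\qquad\text{on }G\cap Q_2\cap\{t\ge-\tfrac32\}.
\]
The lemma follows by letting $\eps\to0$.

If this fails, then $\psi$ has a positive maximum on that set, at a point $(\bar x,\bar t)$ with
\[
|\bar x|<\tfrac32,\qquad-\tfrac32<\bar t<0,\qquad\bar x_n>M/4 .
\]
For small $r_*$ we have $\frac12\le|\nabla\psi|\le2$. The direction $\nu$ of $\nabla\psi(\bar x,\bar t)$ satisfies $|\nu-e_n|\le CM$. We estimate $I^\pm=I^\pm(G_{\bar t};\bar x,\nu)$.

Let $\bar x+z\in G_{\bar t}$ with $z\cdot\nu>0$. If $|z|<\frac12$, maximality gives $z\cdot\nu\le CM|z|^2$. If $|z|\ge\frac12$, then either $\bar x+z\in G^+_{\bar t}$, or $z_n<0$ and hence $z\cdot\nu\le CM|z|$. Also $K(z)\le Cw(\bar x+z)$ for $|z|\ge\frac12$. By \eqref{thin},
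\[
I^+\le CM+Cg(\bar t).
\]
Next let $P=\{|z'|<r_*,\ -M/4<z_n<-M/8\}$. For $z\in P$ we have $|z|\le2r_*$. If $r_*$ is small, then $z\cdot\nu<0$ and $\bar x+z\in B_2\cap\{x_n>0\}$. Therefore
\[
I^-\ge cr_*^{-n-s}\big(|P|-|G^+_{\bar t}\cap B_2|\big)\ge cr_*^{-1-s}M-Cr_*^{-n-s}g(\bar t).
\]
Now \eqref{sub} gives
\[
CM-\Lambda g(\bar t)\ge\partial_t\psi\ge I^--4I^+\ge(cr_*^{-1-s}-C)M-Cr_*^{-n-s}g(\bar t),
\]
with $c,C$ independent of $r_*$ and $\Lambda$. This is impossible if we fix first $r_*$ small and then $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A rotation of coordinates preserves the class of kernels, so we may assume that $\Sigma\subset\{x_n\ge0\}$. The connected set $\{x_n<0\}\times J$ is covered by $E$ and $G$, which are closed and do not meet there. After exchanging the phases if necessary, $E\subset\{x_n\ge0\}$. We may also assume that $0\in J$.

\smallskip
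\noindent\textbf{Step 1.} \emph{The height of $G$ grows sublinearly.}
Apply Corollary \ref{mean} to $E$ and the stationary half-space $\{x_n\le-1\}$. Their separation is positive, and it is finite because $E\ne\emptyset$. The gap between them contains $G^+\setminus\Sigma$, and $\Sigma$ is null. Hence there is $N<\infty$ such that
\begin{equation}\label{N}
\A_R[\chi_{G^+}]\le N\qquad\text{for all large }R .
\end{equation}
Let $M(R)=\sup\{x_n:(x,t)\in G\cap Q_R\}$, so that $0\le M(R)\le R$. If $(x,t)\in G\cap Q_R$ and $x_n>0$, then $G\cap Q_{x_n}(x,t)\subset G^+\cap Q_{2R}$. By Lemma \ref{density}(i) and \eqref{N},
\[
c\,x_n^{\,n+1+s}\le|G^+\cap Q_{2R}|\le CNR^{n+s}.
\]
Thus $M(R)=o(R)$ as $R\to\infty$.

\smallskip
\noindent\textbf{Step 2.} \emph{The height of $G$ is bounded.}
For large $R$ we have $M(2R)\le r_*R$. Rescaling by $R$ turns $\A_{2R}[\chi_{G^+}]/R$ into the quantity $\A_2$ of Lemma \ref{height}. That lemma and \eqref{N} give
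\[
M(R)\le\tfrac14M(2R)+CN ,
\]
which is also true if $M(2R)=0$. Iterating, we get $M(R)\le4^{-j}M(2^jR)+2CN$ for every $j$. The first term is at most $2^{-j}R$. Hence $M(R)\le2CN$ for all large $R$. So $G_t\subset\{x_n\le2CN\}$ for $t<0$, and then for all $t\in J$ by Lemma \ref{balls}.

\smallskip
\noindent\textbf{Step 3.} \emph{The slab has zero width.}
Let $a=\inf_Ex_n$ and $b=\sup_Gx_n$. Both are finite, and $a\le b$ because $\Sigma\neq\emptyset$. Put $S=\{a<x_n<b\}\times J$. For $\eps>0$, apply Corollary \ref{mean} to $E$ and $\{x_n\le a-\eps\}$, and then to $G$ and $\{x_n\ge b+\eps\}$. In both cases the separation equals $\eps$. Letting $\eps\to0$, we obtain
\[
\lim_{R\to\infty}\A_R[\chi_{S\setminus E}]=\lim_{R\to\infty}\A_R[\chi_{S\setminus G}]=0 .
\]
The sets $S\setminus E$ and $S\setminus G$ cover $S$ up to the null set $\Sigma$. Therefore
\[
0=\lim_{R\to\infty}\A_R[\chi_S]=(b-a)\int_{\R^{n-1}}w(y',0)\,dy' ,
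\]
and $a=b$. So $E\subset\{x_n\ge a\}$ and $G\subset\{x_n\le a\}$. Since $E$ and $G$ are closed and cover $\R^n\times J$, both inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{separation}, $E\subset\{x\cdot e\le a\}$ and $G'\subset\{x\cdot e\ge b\}$. Since $\Sigma\subset E$ and $\Sigma'\subset G'$, Theorem \ref{main1} applies to both flows. The resulting hyperplanes lie in these half-spaces, so both are orthogonal to $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A convex set other than $\R^n$ lies in a closed half-space, so (i) follows from Theorem \ref{main1}. In (ii) we have $\Sigma_t\subset\{x\cdot e\ge a\}$ for $t<0$, and Theorem \ref{main1} applies to the flow restricted to negative times. Under the first hypothesis of (iii), Theorem \ref{main1} applies directly. Under the second, $\sep(E,G+(2L+1)e_n)\ge1$, and Theorem \ref{main2} applies to the flow and its vertical translate.
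\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that $u$ is not constant. Let $\mathcal C$ be the set of levels $\lambda\in(\inf u,\sup u)$ for which $\{u=\lambda\}$ is null. It omits only countably many points of that interval. For $\lambda\in\mathcal C$, the pair $(\{u\ge\lambda\},\{u\le\lambda\})$ is an ancient flow. If $\lambda'<\lambda$ both belong to $\mathcal C$, uniform continuity gives $\sep(\{u\ge\lambda\},\{u\le\lambda'\})>0$. By Theorems \ref{main2} and \ref{main1}, $\{u\ge\lambda\}$ is a stationary half-space for every $\lambda\in\mathcal C$. These half-spaces are nested, so they have the same inner normal $e$. Since $\mathcal C$ is dense in $(\inf u,\sup u)$, the function $u$ is a nondecreasing function of $x\cdot e$ alone.
\end{proof}

\end{document}
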